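\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=1.15in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
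\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dvsr}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Explicit points via correspondences]{Explicit points on Jacobians
of generalized Legendre curves via correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d=p^\nu+1$, let $r$ divide $d$, and let $J$ be the Jacobian of
$y^r=x^{r-1}(x+1)(x+t)$ over $K_d=\F_p(\mu_d,t^{1/d})$. Berger, Hall,
Pannekoek, Park, Pries, Sharif, Silverberg, and Ulmer exhibited a subgroup
$V\subset J(K_d)$ of rank $(r-1)(d-2)$ with $r^3$ torsion points. They proved
that its index is a power of $p$ whose square is the order of $\sha(J/K_d)$.
We give a short proof of this theorem. The rank, the torsion, and the index all
come from one homomorphism, which sends $J(K_d)$ to the endomorphism ring of
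the Jacobian of a Fermat quotient curve. The order of $\sha$ then follows from
the Artin--Tate formula.
\end{abstract}

\maketitle

\section*{Introduction}

Jacobians over global function fields can have large rank, but one can seldom
write down a subgroup of finite index in the Mordell--Weil group, let alone
interpret the index. The memoir \cite{B+} does both for the generalized
Legendre curves. Our purpose is to give a much shorter proof of its main
theorem, under the same hypotheses and without using any of its results.

\subsection*{Historical background}

In \cite{U1}, Ulmer proves the theorem for the Legendre elliptic curve, which
is the case $r=2$. In \cite{B+}, it is extended to every $r$ as follows. The
authors construct the minimal regular model, determine its singular fibers,
compute the height pairing place by place, and bound the rank by the degree of
the $L$-function. They exclude $p$-torsion by means of the Kodaira--Spencer
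map, and they exclude torsion in the N\'eron--Severi group by means of a
spectral sequence. An integrality property of the regulator then controls the
index. Finally, they compute the Tamagawa number and apply the refined Birch
and Swinnerton-Dyer formula.

The surface attached to the curve is dominated by a product of two Fermat
quotient curves \cite[\S3.3]{B+}, an instance of a construction of Shioda and
Katsura \cite{SK}. In \cite{U0}, Ulmer uses dominations of this kind to express
ranks in terms of homomorphisms of Jacobians, and he obtains explicit points
from graphs of Frobenius. The work closest to ours is \cite{U3}. In \S4 of that
paper the Mordell--Weil lattice is identified, after inverting $2d$, with a
lattice of invariant correspondences, and \S4.6 indicates the extension to
$r>2$. The $p$-parts of the index and of $\sha$ are then computed, in much
finer detail than here, using crystalline cohomology.

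We take these ideas as our starting point and add two observations. First, the
passage to correspondences needs no denominators, and Hilbert's Theorem~90
bounds its kernel sharply. This disposes of all torsion at once, $p$-torsion
included. Second, the statement that the index is a power of $p$ comes down to
the cyclicity of a Tate module over a group ring. For the homology of complex
Fermat curves, this cyclicity is due to Rohrlich \cite{Ro}. (In a related
spirit, Degtyarev \cite{De} uses Alexander modules to find integral generators
for Picard groups of complex Delsarte surfaces.)

\subsection*{The main results}

Let $p$ be any prime, let $q=p^\nu$ with $\nu>0$, and let $d=q+1=rm$. We assume
$r\ge2$, since $J=0$ when $r=1$. Put $k=\F_p(\mu_d)=\F_{q^2}$ and $K_d=k(u)$,
and set $t=u^d$. Let $C$ be the smooth projective model of
\[
y^r=x^{r-1}(x+1)(x+t),
\]
embedded in its Jacobian $J$ by means of the point $Q_\infty$ at infinity. Fix
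a primitive $d$-th root of unity $\zeta\in k$. The \emph{visible subgroup}
$V\subset J(K_d)$ is generated by the points
\[
P_{ij}=\bigl(\zeta^iu,\ \zeta^{mj}\zeta^iu(\zeta^iu+1)^m\bigr),
\qquad i\in\Z/d\Z,\quad j\in\Z/r\Z .
\]

\begin{mainthm}[{\cite[Theorem 1]{B+}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item $V$ has rank $(r-1)(d-2)$, and $|V_\tor|=r^3$.
\item $J(K_d)/V$ is a finite $p$-group.
\item $\sha(J/K_d)$ is finite, and $|\sha(J/K_d)|=[J(K_d):V]^2$.
\end{enumerate}
\end{mainthm}

The proof rests on a description of the whole Mordell--Weil group. Let $F$ be
the smooth projective model of $s^r=1+z^d$, and let $A$ be its Jacobian. The
maps
\[
\sigma(z,s)=(\zeta^{-1}z,s),\qquad \tau(z,s)=(z,\zeta^ms),\qquad
\pi(z,s)=(z^q,s^q)
\]
induce, by push-forward, endomorphisms of $A$ which we denote by the same
letters. Let $G=\langle\sigma,\tau\rangle\cong\Z/d\Z\times\Z/r\Z$, and let
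\[
\HH=\{\phi\in\End_{\kbar}(A) :
\gamma\phi\gamma=\phi\ \text{ for all }\gamma\in G\}.
\]

\begin{mainthm}\label{thm:seq}
We have $J(K_d)=J(\kbar(u))$, and there is an exact sequence
\[
0\longrightarrow V_\tor\longrightarrow J(K_d)
\overset{\Phi}{\longrightarrow}\HH\longrightarrow0
\]
in which $\Phi(P_{ij})=\sigma^i\tau^j\pi$.
\end{mainthm}

\subsection*{Overview of the paper}

In Section~\ref{s:curve}, we find $r^3$ torsion points in $V$. In
Section~\ref{s:fermat}, we show that the elements $\gamma\pi$ generate a
subgroup of $p$-power index in $\HH$. In Section~\ref{s:corr}, we construct
$\Phi$ and prove Theorem~\ref{thm:seq} together with parts (1) and (2) of
Theorem~\ref{thm:main}. Up to that point we use no proper model of $C$, no
heights, and no $L$-functions.

In Section~\ref{s:sha}, we prove part (3). Its one deep input is the general
Artin--Tate formula, which takes the place of the Birch and Swinnerton-Dyer
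formula quoted in \cite{B+}. Section~\ref{s:comp} is not needed for either
theorem. It recovers the module structure and the height pairing of $V$ found
in \cite[Theorems 1.6 and 4.1]{B+}. We do not treat the separate results of
\cite{B+} on $L$-functions for general $d$ and on monodromy.

\subsection*{Notation}

We write $K=\kbar(u)$ and $R=\Z[G]$, and $\ell$ is any prime other than $p$. In
Sections \ref{s:curve}--\ref{s:corr} the constant field is $\kbar$. The
discriminant of a lattice is the absolute value of its Gram determinant.

\section{The curve, relations, and torsion points}\label{s:curve}

In this section we bound $V_\tor$ from below. The argument is a condensed form
of \cite[\S\S1.3--1.4]{B+}.

\subsection{Relations}

In the coordinates $x$ and $v=y/x$, the curve is
\begin{equation}\label{eq:C}
v^r=(1+x)(1+t/x).
\end{equation}
The point $P_{ij}$ is given by $x=\zeta^iu$ and $v=\zeta^{mj}(1+x)^m$. It lies
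on $C$ because $t/x=x^q$ there. We let $\sigma$ act on $J(K)$ through the field
automorphism $u\mapsto\zeta u$, and $\tau$ through the automorphism
$v\mapsto\zeta^mv$ of $C$. Then $P_{ij}=\sigma^i\tau^jP_{00}$.

The map $x:C\to\PP^1$ is totally ramified at the points $Q_0,Q_1,Q_t,Q_\infty$
over $0,-1,-t,\infty$. The divisors of $x$, $x+1$, and $v$ show that
$rQ_0=rQ_1=0$ and $Q_t=Q_0-Q_1$ in $J$. We also have
\begin{align*}
\dvsr(x-\zeta^iu)&=\textstyle\sum_jP_{ij}-rQ_\infty,\\
\dvsr\bigl(v-(1+x)^m\bigr)&=\textstyle\sum_iP_{i0}+Q_1-Q_0-dQ_\infty,\\
\dvsr\bigl(v-u^m(1+1/x)^m\bigr)&=\textstyle\sum_iP_{i,-i}+Q_1-dQ_0-Q_\infty.
\end{align*}
In each case the poles and the listed zeros are found by inspection, and
comparing degrees shows that there are no other zeros. Thus, in $J$,
\begin{equation}\label{eq:rel}
\sum_jP_{ij}=0,\qquad\sum_iP_{i0}=Q_0-Q_1,\qquad\sum_iP_{i,-i}=-Q_1.
\end{equation}

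\subsection{Torsion points}

\begin{prop}\label{prop:lower}
The group $\langle Q_0,Q_1\rangle$ has order $r^2$, and $|V_\tor|\ge r^3$.
\end{prop}

\begin{proof}
If $aQ_0+bQ_1=0$, then $x^a(x+1)^b$ is an $r$-th power in $\overline K(C)$. By
Kummer theory it is congruent to some $(x^{r-1}(x+1)(x+t))^c$ modulo $r$-th
powers in $\overline K(x)$. The valuation at $x=-t$ gives $r\mid c$, so
$r\mid a$ and $r\mid b$. This proves the first claim.

By \eqref{eq:rel}, the points $Q_0$ and $Q_1$ lie in $V$, and
\[
Q_0=\sum_i(1-\tau^{-i})P_{i0}=(1-\tau)W\quad\text{for some }W\in V.
\]
Since $\sum_j\tau^j$ kills $V$, the point $rW=\sum_j(1-\tau^j)W$ lies in
$\Z[\tau]Q_0=\Z Q_0$. Hence $W$ is torsion. So the endomorphism $1-\tau$ of
$V_\tor$ has $\langle Q_0,Q_1\rangle$ in its kernel and $Q_0$ in its image,
which gives $|V_\tor|\ge r^2\cdot r$.
\end{proof}

\section{The Fermat quotient curve and its endomorphisms}\label{s:fermat}

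In this section we determine $\HH$ up to a subgroup of $p$-power index.

\subsection{The Tate module}

The map $z:F\to\PP^1$ has degree $r$. It is totally ramified over the $d$ roots
of $1+z^d$ and unramified elsewhere, so the genus $g$ of $F$ satisfies
\[
2g=(r-1)(d-2).
\]
Let $F^\circ\subset F$ be the open set where $z$ and $s$ are finite and
nonzero. The function $z^d$ identifies $F/G$ with $\PP^1$ and makes $F^\circ$
an \'etale $G$-cover of $\PP^1\setminus\{0,-1,\infty\}$. Let $\Lambda$ be the
image of $R$ in $\End(A)$.

\begin{prop}\label{prop:cyclic}
The Tate module $T_\ell A$ is free of rank one over $\Lambda\otimes\Z_\ell$.
\end{prop}

\begin{proof}
The tame fundamental group $\Pi$ of $\PP^1\setminus\{0,-1,\infty\}$ is
topologically generated by suitable generators $c_0,c_1$ of inertia groups at
$0$ and $-1$ \cite[XIII.2.12]{SGA1}. Their images in $G$ generate
$\langle\sigma\rangle$ and $\langle\tau\rangle$ respectively. The kernel $N$ of
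$\Pi\to G$ therefore contains $c_0^d$, $c_1^r$, and $[c_0,c_1]$. It is the
closed normal subgroup generated by these three elements, because the quotient
of $\Pi$ by that subgroup has order at most $rd$.

Now $T_\ell A$ is the Galois group of the maximal unramified abelian pro-$\ell$
cover of $F$. It is thus a quotient of $N$, with $G$ acting by conjugation. The
conjugates of $c_0^d$ and $c_1^r$ are inertia elements, so they map to zero.
Hence the image of $[c_0,c_1]$ generates $T_\ell A$ over $\Z_\ell[G]$. Finally,
$\Lambda\otimes\Z_\ell$ acts faithfully \cite[\S19, Theorem 3]{Mu}, and a
faithful cyclic module over a commutative ring is free.
\end{proof}

\subsection{The lattice $\Lambda\pi$}

Since $q\equiv-1\pmod d$, we have $\pi\gamma=\gamma^{-1}\pi$ for $\gamma\in G$.
Hence $\Lambda\pi\subset\HH$. We give the lattice $\End(A)$ the integral
positive definite form $(\phi,\psi)=\Tr(\phi\psi^\dagger\mid T_\ell A)$, where
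$\dagger$ is the Rosati involution. Note that $\gamma^\dagger=\gamma^{-1}$ and
$\pi\pi^\dagger=q$.

\begin{cor}\label{cor:H}\leavevmode
\begin{enumerate}
\item $\Lambda\pi$ has rank $2g$, and $\Lambda\pi\otimes\Z_\ell$ is the set of
all $\phi\in\End(T_\ell A)$ such that $\gamma\phi\gamma=\phi$ for every
$\gamma\in G$.
\item $\HH/\Lambda\pi$ is a finite $p$-group.
\item The largest power of $p$ dividing $\disc(\Lambda\pi)$ is $q^{2g}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The map $\pi$ is invertible on $T_\ell A$, so Proposition~\ref{prop:cyclic}
gives the rank. The condition on $\phi$ says that $\phi\pi^{-1}$ commutes with
$G$. By the same proposition, this means
$\phi\pi^{-1}\in\Lambda\otimes\Z_\ell$.

(2) The group $\HH$ is finitely generated, and $\HH\otimes\Z_\ell$ injects into
$\End(T_\ell A)$. By (1), $(\HH/\Lambda\pi)\otimes\Z_\ell=0$ for all
$\ell\ne p$.

(3) Proposition~\ref{prop:cyclic} gives
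$(a\pi,b\pi)=q\Tr_{\Lambda/\Z}(ab^\dagger)$ for $a,b\in\Lambda$. The ring
$\Lambda/p\Lambda$ is a quotient of $\F_p[G]$ and $p\nmid|G|$, so it is a
product of finite fields. Its trace form is therefore nondegenerate. As
$\dagger$ is an automorphism of $\Lambda$, the form
$\Tr_{\Lambda/\Z}(ab^\dagger)$ has discriminant prime to $p$.
\end{proof}

\section{Correspondences and the Mordell--Weil group}\label{s:corr}

We now turn points of $J$ into correspondences on $F$ and bound the kernel of
this operation.

\subsection{An affine surface}

Let $U\subset\Gm^3$ be the surface with coordinates $x,u,v$ defined by
\eqref{eq:C}, where $t=u^d$. Let $S=F\times F$ and
$S^\circ=F^\circ\times F^\circ$, with $\gamma\in G$ acting as
$(\gamma,\gamma^{-1})$. The formulas
\[
x=z_1^d,\qquad u=z_1z_2,\qquad v=s_1s_2
\]
define a morphism $S^\circ\to U$. It is obtained by adjoining a $d$-th root
$z_1$ of the unit $x$ and an $r$-th root $s_1$ of the unit $1+x$. So it is an
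\'etale $G$-cover, and $U$ is smooth and irreducible.

The generic fiber of $u:U\to\Gm$ is $C\setminus\{Q_0,Q_1,Q_t,Q_\infty\}$. Each
closed fiber is reduced and irreducible, since the right side of \eqref{eq:C}
has a simple pole at $x=0$. The closed fibers are thus principal prime
divisors, and restriction to the generic fiber gives
\begin{equation}\label{eq:PicU}
\Pic(U)\cong J(K)/\langle Q_0,Q_1\rangle .
\end{equation}

\subsection{The homomorphism $\Phi$}\label{ss:Phi}

By a \emph{ruling} we mean a fiber of either projection $S\to F$. Regarding a
divisor as a correspondence from the first factor to the second gives a
surjection $\Div(S)\to\End(A)$, whose kernel is generated by the rulings and
the principal divisors \cite[Corollary 6.3]{MiJ}. It sends the graph of a map
$h:F\to F$ to $h_*$. If it sends $D$ to $\phi$, then it sends $\gamma D$ to
$\gamma^{-1}\phi\gamma^{-1}$. For this action of $G$ we have $\End(A)^G=\HH$.

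Since $S\setminus S^\circ$ is a union of rulings, we may define $\Phi$ as the
composition
\[
\Phi:J(K)\longrightarrow\Pic(U)\longrightarrow\Pic(S^\circ)^G
\longrightarrow\HH .
\]

\begin{prop}\label{prop:Phi}\leavevmode
\begin{enumerate}
\item $\Phi(P_{ij})=\sigma^i\tau^j\pi$.
\item The cokernel of $\Phi$ is killed by $rd$.
\item The kernel of $\Phi$ has order at most $r^3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The closure of $P_{ij}$ in $U$ has equations $x=\zeta^iu$ and
$v=\zeta^{mj}(1+x)^m$. On $S^\circ$ these read $z_2=\zeta^{-i}z_1^q$ and
$s_2=\zeta^{mj}s_1^q$. They define the graph of $\sigma^i\tau^j\pi$.

(2) As $S^\circ\to U$ is an \'etale $G$-cover, $\Div(U)=\Div(S^\circ)^G$. If
$D\in\Div(S^\circ)$ represents $\phi\in\HH$, then $\sum_\gamma\gamma D$ comes
from $U$ and represents $rd\,\phi$.

(3) Let $L=\kbar(S)$, let $L_1,L_2\subset L$ be the function fields of the two
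factors, and put $M=L_1^\times L_2^\times\subset L^\times$. A function lies in
$M$ exactly when its divisor is a combination of rulings. Indeed, if
$D_1\times F+F\times D_2$ is principal, then restriction to general rulings
shows that $D_1$ and $D_2$ are principal. Writing $\DD$ for $\Div(S)$ modulo
the rulings, we get an exact sequence of $G$-modules
\begin{equation}\label{eq:D}
0\longrightarrow L^\times/M\longrightarrow\DD\longrightarrow\End(A)
\longrightarrow0.
\end{equation}

The group $\DD$ is free on the prime divisors other than rulings, so $\DD^G$ is
generated by sums over $G$-orbits. Hence $\Div(U)\to\DD^G$ is onto, and its
kernel is generated by the orbit sums of the rulings that meet $S^\circ$. These
orbit sums are the divisors of $z_1^d-c=x-c$ and of $z_2^d-c=t/x-c$, for
$c\ne0,-1$, so they are principal on $U$. Therefore $\Pic(U)$ is the quotient
of $\DD^G$ by the image of $(L^\times)^G=\kbar(U)^\times$. Taking invariants in
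\eqref{eq:D} now gives
\[
\ker\bigl(\Pic(U)\to\HH\bigr)\cong
\operatorname{coker}\bigl((L^\times)^G\to(L^\times/M)^G\bigr)
\hookrightarrow H^1(G,M).
\]

The group $G$ acts faithfully on each $L_i$, so $H^1(G,L_i^\times)=0$ by
Hilbert's Theorem~90. The exact sequences
\[
1\to L_2^\times\to M\to L_1^\times/\kbar^\times\to1
\qquad\text{and}\qquad
1\to\kbar^\times\to L_1^\times\to L_1^\times/\kbar^\times\to1
\]
then yield injections
\[
H^1(G,M)\hookrightarrow H^1(G,L_1^\times/\kbar^\times)
\hookrightarrow H^2(G,\kbar^\times).
\]
The last group is the Schur multiplier
$\Hom(\bigwedge^2G,\kbar^\times)\cong\Z/r\Z$. By \eqref{eq:PicU}, we conclude
that $|\ker\Phi|\le r\cdot r^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seq} and of Theorem~\ref{thm:main}(1)
and (2)}

Since $\HH$ is torsion-free, we have $V_\tor\subset J(K)_\tor\subset\ker\Phi$.
By Propositions \ref{prop:lower} and \ref{prop:Phi}(3), these three groups
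coincide and have order $r^3$. Hence $V/V_\tor\cong\Phi(V)=\Lambda\pi$, which
has rank $2g=(r-1)(d-2)$.

The cokernel of $\Phi$ is a quotient of the $p$-group $\HH/\Lambda\pi$ and is
killed by $rd$, so it vanishes. As $\ker\Phi\subset V$, we obtain an
isomorphism of finite $p$-groups
\begin{equation}\label{eq:index}
J(K)/V\cong\HH/\Lambda\pi .
\end{equation}

Finally, let $P\in J(K)$. Some multiple $p^nP$ lies in $V\subset J(K_d)$, so
the conjugates of $P$ over $K_d$ differ from $P$ by $p^n$-torsion points. These
are zero because $|J(K)_\tor|=r^3$. Thus $J(K)=J(K_d)$.\qed

\section{The Tate--Shafarevich group}\label{s:sha}

In this section we apply the Artin--Tate formula to a resolution of $S/G$. Only
the $p$-part of the discriminant has to be computed, since the formula itself
shows that there is no other part.

\subsection{Three general results}

We use the following standard facts.

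\smallskip
\noindent\textbf{(A)} \emph{The Artin--Tate formula.}
Let $X$ be a smooth, projective, geometrically connected surface over a finite
field $k$, and put $\Xbar=X\times_k\kbar$. Suppose that
$H^2(\Xbar,\Q_\ell(1))$ is spanned by classes of divisors defined over $k$.
Then $\Br(X)$ is finite, and
\[
|\Br(X)|\cdot\disc(\NS(X)/\tor)=|\NS(X)_\tor|^2\cdot|k|^{\alpha},
\qquad\alpha=\chi(\OO_X)-1+\dim\Pic^0_X.
\]
This is a special case of \cite[Theorem 5.2]{Ta} and \cite[Theorem 6.1]{MiAT}.
The restriction $p\ne2$ in \cite{MiAT} is removed by \cite{Il}, as explained in
Milne's notes on that paper.

\smallskip
\noindent\textbf{(B)} \emph{Brauer groups.}
The group $\Br(X)$ is a birational invariant of such surfaces. If $X\to\PP^1$
has a section and a smooth, geometrically connected generic fiber, then
$\Br(X)$ is isomorphic to the Tate--Shafarevich group of the Jacobian of that
fiber. See \cite[\S\S4, 7]{Gr} and \cite[Theorem 3.1]{Ta}.

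\smallskip
\noindent\textbf{(C)} \emph{Cyclic quotient singularities.}
Suppose that $p\nmid n$ and that $\mu_n\subset k$ acts on $\mathbb A^2_k$
through two faithful characters. The minimal resolution $f$ of the toric
surface $\mathbb A^2_k/\mu_n$ satisfies $R^1f_*\OO=0$. Its exceptional locus is
a chain of copies of $\PP^1_k$ whose intersection matrix has determinant
$\pm n$. See \cite[\S8]{Da} and \cite[\S2.6]{Fu}. Moreover, on any resolution
of a normal surface with $R^1f_*\OO=0$, a line bundle of degree zero on every
exceptional curve is a pull-back \cite[Theorem 12.1]{Li}.

\subsection{A projective model}

Let $\rho:S\to Y=S/G$ be the quotient over $k$, and let $f:X\to Y$ be the
minimal resolution. The function field of $X$ is $K_d(C)$, and $C$ has a
rational point. Blowing up $X$ until $u$ becomes a morphism, we deduce from (B)
that
\begin{equation}\label{eq:Br}
\sha(J/K_d)\cong\Br(X).
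\end{equation}

A point of $S$ with nontrivial stabilizer has both coordinates in
$F\setminus F^\circ$. This set consists of the points $(0,s)$ with $s^r=1$, the
points $(z,0)$ with $z^{q+1}=-1$, and the points at infinity, where
$(s/z^m)^r=1$. All of them are rational over $k=\F_{q^2}$. Being tame, the
stabilizer acts faithfully on the cotangent line of each factor, so it is
cyclic, of order dividing $d$. Choosing eigenfunctions as local parameters on
the two factors, we see that each singularity of $Y$ is formally isomorphic
over $k$ to one of those in (C).

Let $E$ be the lattice spanned by the exceptional curves of $f$. By (C), these
curves are defined over $k$, and $\disc E$ is a unit in $\Z[1/d]$. Also, the
orthogonal complement of $E$ in $\Pic(\Xbar)$ is
$f^*\Pic(\overline Y)\cong\Pic(\overline Y)$.

\begin{prop}\label{prop:X}\leavevmode
\begin{enumerate}
\item $H^1(X,\OO_X)=0$ and $\dim H^2(X,\OO_X)=g$.
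\item $\Pic(\Xbar)$ is torsion-free.
\item $\Pic(\Xbar)$ equals $\NS(X)$ and spans $H^2(\Xbar,\Q_\ell(1))$. Its
discriminant is $\disc\HH$ times a unit of $\Z[1/d]$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $\kbar$.

(1) Since $R^1f_*\OO_X=0$ and $p\nmid|G|$, we have
$H^i(X,\OO_X)=H^i(S,\OO_S)^G$. For a character $\chi$ of $G$, let $n_\chi$ be
its multiplicity in $H^0(F,\Omega^1)$. The trivial character does not occur,
because $F/G=\PP^1$. Serre duality and the K\"unneth formula then give
$H^1(X,\OO_X)=0$ and $\dim H^2(X,\OO_X)=\sum n_\chi^2$.

If $n_\chi\ge2$, then some nonzero $\chi$-eigenform vanishes at a prescribed
point of $F^\circ$, and hence on its whole orbit. This is impossible, as the
orbit has $rd>2g-2$ points. So $\sum n_\chi^2=\sum n_\chi=g$.

(2) A torsion class is orthogonal to $E$, so it comes from a torsion line
bundle $\LL$ on $Y$. Since $\End(A)$ is torsion-free,
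$\rho^*\LL=\LL_1\boxtimes\LL_2$ for line bundles $\LL_i$ on $F$. The point
$w=(0,1)\in F$ is fixed by $\sigma$. So the restriction of $\rho$ to
$F\times\{w\}$ factors through $F/\langle\sigma\rangle\cong\PP^1$, where
torsion line bundles are trivial. Hence $\LL_1$ is trivial, and likewise
$\LL_2$.

Thus $\rho^*\LL$ has a nowhere vanishing section, on which $G$ acts by a
character. Each of $\sigma$ and $\tau$ has a fixed point on $S$ and acts
trivially on the fiber of $\rho^*\LL$ there. The character is therefore
trivial, and the section descends to a trivialization of $\LL$. (Fixed points
play a similar role in \cite[\S6.2.4]{B+}.)

(3) By the theory of correspondences \cite{We}, $\NS(S)$ is the orthogonal sum
of the unimodular lattice $\Z^2$ spanned by the two classes of rulings and the
lattice $\End(A)$ with the form $-(\ ,\ )$.

Now invert $d$, so that $|G|$ and $\disc E$ become units. Then $\Pic(\Xbar)$
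splits as $E\perp\Pic(\overline Y)$. The map $\rho^*$ identifies
$\Pic(\overline Y)$ with $\Pic(S)^G$, its inverse being the norm divided by
$rd$, and it multiplies intersection numbers by $rd$. Also
$\Pic(S)^G=\NS(S)^G$, because $\sum_\gamma\gamma$ factors through the Jacobian
of $F/G=\PP^1$ and so kills $\Pic^0(S)=A\times A$. Altogether,
\begin{equation}\label{eq:Pic}
\Pic(\Xbar)\otimes\Z[1/d]\cong(E\perp\Z^2\perp\HH)\otimes\Z[1/d],
\end{equation}
where the last two summands carry $1/rd$ times the intersection form of $S$.
This gives the discriminant.

Over $\Q$, the right side of \eqref{eq:Pic} is spanned by exceptional curves,
rulings, and graphs of the maps $\gamma\pi$. All these classes are defined over
$k$. By (2), Galois acts trivially on $\Pic(\Xbar)$. Since $k$ is finite and
$\Pic^0_X=0$ by (1), it follows that $\Pic(\Xbar)=\Pic(X)=\NS(X)$.

Finally, the K\"unneth formula and Corollary~\ref{cor:H}(1) show that
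\[
H^2(\overline Y,\Q_\ell(1))=H^2(S,\Q_\ell(1))^G
=\Q_\ell^2\oplus\bigl(\End(T_\ell A)\otimes\Q_\ell\bigr)^G
\]
has dimension $2+2g$. Here $G$ acts on endomorphisms as in
Section~\ref{ss:Phi}. The exceptional fibers of $f$ are chains of projective
lines, so the Leray sequence gives $b_2(\Xbar)\le\rk E+2+2g$. By
\eqref{eq:Pic}, this bound is the rank of $\NS(X)$. Hence $\NS(X)$ spans $H^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(3)}

By Proposition~\ref{prop:X}, formula (A) applies to $X$ with $\alpha=g$ and
$\NS(X)_\tor=0$. In view of \eqref{eq:Br}, the group $\sha(J/K_d)$ is finite
and
\[
|\sha(J/K_d)|\cdot\disc\NS(X)=q^{2g}.
\]
Both factors are positive integers, so both are powers of $p$. By
Proposition~\ref{prop:X}(3), $\disc\NS(X)$ is then the $p$-part of $\disc\HH$.
By Corollary~\ref{cor:H}, this $p$-part is $q^{2g}/[\HH:\Lambda\pi]^2$. Using
\eqref{eq:index}, we find
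\[
|\sha(J/K_d)|=[\HH:\Lambda\pi]^2=[J(K_d):V]^2,
\]
as required.\qed

\begin{remark}
For a finite extension $k'$ of $k$, the same argument applied to
$X\times_kk'$ gives $|\sha(J/k'(u))|=[J(k'(u)):V]^2\,(|k'|/q^2)^g$. This is
\cite[Theorem 7.7]{B+}.
\end{remark}

\section{Complement: Structure of the visible subgroup}\label{s:comp}

We close by deriving the two finer descriptions of $V$ given in \cite{B+}.

\subsection{$V$ as a module}

Let $I\subset R$ be the ideal generated by $\sum_j\tau^j$, by
$(\tau-1)\sum_i\sigma^i$, and by $(\tau-1)\sum_i\sigma^i\tau^{-i}$.

\begin{prop}
The map $a\mapsto aP_{00}$ induces an isomorphism $R/I\cong V$. The invariant
factors of $V_\tor$ are $r,r,r$ if $r$ is odd, and $r/2,r,2r$ if $r$ is even.
\end{prop}

\begin{proof}
By \eqref{eq:rel}, the map induces a surjection $R/I\to V$. Put
$B=\Z[\tau]/(\sum_j\tau^j)$. In the polynomial ring $B[\sigma]$, the element
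$\sum_{i<d}\sigma^i$ vanishes at $\sigma=\tau$. It therefore equals
$(\sigma-\tau)h$ with $h$ monic of degree $d-2$. Then
$\sigma^d-1=(\sigma-1)(\sigma-\tau)h$, and dividing by $\sigma-\tau$ gives
$\sum_{i<d}\sigma^i\tau^{-i}=\tau(\sigma-1)h$. Hence
$R/I=B[\sigma]/h\mathfrak a^2$, where $\mathfrak a=(\sigma-1,\tau-1)$, and we
have an exact sequence
\[
0\longrightarrow B[\sigma]/\mathfrak a^2\overset{h}{\longrightarrow}R/I
\longrightarrow B[\sigma]/(h)\longrightarrow0.
\]
The right-hand group is free of rank $(r-1)(d-2)$. The left-hand group is
generated by $1$, $\sigma-1$, and $\tau-1$, subject to the relations
\[
r(\sigma-1)=r(\tau-1)=r+\tbinom r2(\tau-1)=0.
\]
It thus has order $r^3$ and the stated invariant factors. A surjection between
finitely generated abelian groups with the same rank and the same number of
torsion elements is an isomorphism.
\end{proof}

\subsection{$V$ as a lattice}

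Write $\langle\ ,\ \rangle$ for the N\'eron--Tate pairing divided by $\log|k|$.
Let $\delta_n(i)$ be $1$ if $n\mid i$, and $0$ otherwise.

\begin{prop}
We have $\langle P,P'\rangle=(\Phi(P),\Phi(P'))/rd$ on $J(K_d)$. In particular,
\[
\langle P_{ij},P_{00}\rangle=\frac q{rd}
\bigl(2+rd\,\delta_d(i)\delta_r(j)-d\,\delta_d(i)-r\,\delta_r(j)
-r\,\delta_r(i+j)\bigr).
\]
\end{prop}

\begin{proof}
We argue as in \cite[\S4]{U3}. Blow up $X$ outside $U$ so that $u$ becomes a
morphism. After tensoring with $\Q$, this changes \eqref{eq:Pic} only by
enlarging $E$. The height pairing is minus the intersection form on the
orthogonal complement of the kernel of the restriction map
$\Pic(\Xbar)\otimes\Q\to\Pic(U)\otimes\Q=J(K)\otimes\Q$; see
\cite[\S2.5]{U0}. Composed with $\Phi$, this restriction is the projection to
$\HH\otimes\Q$ in \eqref{eq:Pic}. The first formula follows.

For the second, note that $(\gamma\pi,\pi)=q\Tr(\gamma\mid T_\ell A)$. The
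trace is $2g$ if $\gamma=1$. Otherwise, by the Lefschetz formula, it is $2$
minus the number of fixed points of $\gamma$. The element $\sigma^i\tau^j$
fixes the $d$ points with $s=0$ exactly when $d\mid i$, the $r$ points with
$z=0$ exactly when $r\mid j$, and the $r$ points at infinity exactly when
$r\mid i+j$.
\end{proof}

\end{document}
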